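\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mDel}{\mathbf{\Delta}}
\newcommand{\mSig}{\mathbf{\Sigma}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\lambda}
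\newcommand{\eps}{\varepsilon}
\newcommand{\topp}[1]{^{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Singular values of non-central random matrices]{A short proof of the Bryc--Silverstein expansion for singular values of non-central random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryc and Silverstein expanded the $K$ largest singular values of a large random matrix whose mean has rank $K$, up to an error that vanishes in probability. We give a short elementary proof of their theorem. It rests on one identity for an eigenvector and one variance bound, and it needs no resolvents, determinants, series expansions or results from random matrix theory. For a natural choice of centering, the proof shows that the error is of order $N^{-1/2}$, where $N$ is the number of columns. We also show that the expansion remains true when the bound on fourth moments is replaced by uniform integrability of the squared centered entries.
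\end{abstract}

\maketitle

\section{Introduction}

F\"uredi and Koml\'os \cite{FK} showed that a positive mean pushes one eigenvalue of a symmetric random matrix far from the others, and that this eigenvalue has normal fluctuations of bounded size. The rectangular counterpart is due to Silverstein \cite{S94}. Let $\mD=\mC+\mu\one_M\one_N^*$, where $\mu>0$, $\one_k\in\RR^k$ is the vector of ones, and the entries of $\mC$ are i.i.d.\ and centered, with variance $\sigma^2$ and finite fourth moment. If $M/N\to c>0$, then the largest singular value of $\mD$ is
\begin{equation}\label{eq:S94}
\la_1=\mu\sqrt{MN}+\frac{\one_M^*\mC\one_N}{\sqrt{MN}}+\frac{\sigma^2(M+N)}{2\mu\sqrt{MN}}+O_P(N^{-1/2}).
\end{equation}

Motivated by population genetics, Bryc and Silverstein \cite[Theorem 1.1]{BS} extended this expansion, without the rate, to means of any fixed rank $K$ and to entries with unequal distributions. Their proof derives a $K\times K$ determinant equation whose entries are resolvents evaluated at the unknown singular value. It then locates a null vector and removes several successive remainders. The norm of $\mC$ is controlled by a theorem of Lata\l a \cite{Lat}. Related expansions for symmetric matrices were obtained by Tang \cite{Tang}, by Fan, Fan, Han and Lv \cite{FFHL}, and by Chakrabarty, Chakraborty and Hazra \cite{CCH}. These papers expand a resolvent in powers of the noise.

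The purpose of this note is to prove the theorem of \cite{BS} directly. Apart from the spectral theorem and the singular value decomposition, the only fact about matrices that we quote is Weyl's inequality. The argument is closest to the rank one method of \cite{FK}, which Cheng and Song \cite{CS} later applied to Gaussian sample covariance matrices. Remark \ref{Rem:FK} explains what is taken from that method and what is changed.

Our notation follows \cite{BS}. Matrices are real, $*$ is transposition, and $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix. The spectral norm is at most the Frobenius norm $\|\cdot\|_F$. We write $Y_N=O_P(a_N)$ if $Y_N/a_N$ is tight, and $Y_N=o_P(a_N)$ if $Y_N/a_N\to0$ in probability. Dependence on $N$ is often suppressed.

Let $K$ be fixed and let $M=M\topp N$ satisfy $M/N\to c\in(0,\infty)$. We consider the singular values $\la_1\geq\la_2\geq\dots$ of the $M\times N$ matrix
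\[
\mD=\mC+\mB
\]
under the following two assumptions.

\begin{assumption}\label{A1}
The matrix $\mB$ is deterministic of rank $K$. Its positive singular values $\rho_1\topp N\geq\dots\geq\rho_K\topp N$ satisfy $\rho_r\topp N/\sqrt{MN}\to\gamma_r$, where $\gamma_1>\dots>\gamma_K>0$.
\end{assumption}

\begin{assumption}\label{A2}
The entries $X_{i,j}$ of $\mC$ are independent and centered, with laws that may depend on $i$, $j$ and $N$. For a constant $\kappa$ and all $i,j,N$,
\begin{equation}\label{eq:fourth}
\E X_{i,j}^4\leq\kappa^2.
\end{equation}
\end{assumption}

Write the singular value decomposition of $\mB$ as $\mB=\sum_{s=1}^K\rho_s\vf_s\vv_s^*=\mF\mG^*$, where $\mF$ has columns $\vf_s$ and $\mG$ has columns $\rho_s\vv_s$. Put
\[
\mDel_R=\frac1M\E(\mC^*\mC),\qquad \mDel_S=\frac1N\E(\mC\mC^*),\qquad
\mSig_R=\mG^*\mDel_R\mG,\qquad \mSig_S=\mF^*\mDel_S\mF.
\]
The matrices $\mDel_R$ and $\mDel_S$ are diagonal, and their entries lie in $[0,\kappa]$ because $\E X_{i,j}^2\leq\kappa$. The fluctuation and the shift introduced in \cite{BS} are
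\begin{equation}\label{eq:Zm}
Z_r\topp N=\frac{[\mG^*\mC^*\mF]_{r,r}}{\gamma_r\sqrt{MN}},\qquad
m_r\topp N=\frac12\left[\frac{\sqrt c}{\gamma_r^3MN}\mSig_R+\frac1{\sqrt c\,\gamma_r}\mSig_S\right]_{r,r}.
\end{equation}
If the limits $c$ and $\gamma_r$ are replaced by $M/N$ and $\rho_r/\sqrt{MN}$, these become
\begin{equation}\label{eq:Zm-hat}
\widehat Z_r=\vf_r^*\mC\vv_r,\qquad
\widehat m_r=\frac{M\,\vv_r^*\mDel_R\vv_r+N\,\vf_r^*\mDel_S\vf_r}{2\rho_r}.
\end{equation}

\begin{theorem}\label{Thm:main}
Under Assumptions \ref{A1} and \ref{A2}, for $1\leq r\leq K$,
\begin{equation}\label{eq:main}
\la_r=\rho_r\topp N+Z_r\topp N+m_r\topp N+\eps_r\topp N,\qquad\text{where $\eps_r\topp N\to0$ in probability.}
\end{equation}
Moreover,
\begin{equation}\label{eq:rate}
\la_r=\rho_r\topp N+\widehat Z_r+\widehat m_r+O_P(N^{-1/2}).
\end{equation}
\end{theorem}

Statement \eqref{eq:main} is \cite[Theorem 1.1]{BS}. The proof reaches it by way of \eqref{eq:rate}, which for $\mB=\mu\one_M\one_N^*$ and equal variances is exactly \eqref{eq:S94}. Thus the rate in \eqref{eq:S94} holds in the full generality of \cite{BS}. For adjacency matrices of random graphs, the same rate appears in \cite{Tang}.

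Section \ref{Sec:proof} contains the whole proof. Section \ref{Sec:UI} is a supplement in which we weaken \eqref{eq:fourth}.

\section{Proof of Theorem \ref{Thm:main}}\label{Sec:proof}

Fix $r\leq K$ and abbreviate $\la=\la_r$, $\rho=\rho_r$ and $n=M+N$. With $\rho_{K+1}=0$, let
\[
\delta=\min_{1\leq s\leq K}(\rho_s-\rho_{s+1}).
\]
By Assumption \ref{A1}, both $\rho/N$ and $\delta/N$ have positive limits. We take $N$ so large that $\delta>0$.

\subsection{Singular value inequality}

We use the standard symmetrization of a rectangular matrix:
\[
\mA=\begin{bmatrix}0&\mB\\ \mB^*&0\end{bmatrix},\qquad
\mW=\begin{bmatrix}0&\mC\\ \mC^*&0\end{bmatrix},\qquad
\mH=\mA+\mW,\qquad
\vw=\frac1{\sqrt2}\begin{bmatrix}\vf_r\\ \vv_r\end{bmatrix}.
\]
By the singular value decomposition, the eigenvalues of $\mA$ are the numbers $\pm\rho_s$ and those of $\mH$ are the numbers $\pm\la_s$, in both cases completed by zeros. Hence $\rho$ and $\la$ are the $r$-th largest eigenvalues of $\mA$ and $\mH$, and the other $n-1$ eigenvalues of $\mA$ are at distance at least $\delta$ from $\rho$. The unit vector $\vw$ satisfies $\mA\vw=\rho\vw$, that is,
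\begin{equation}\label{eq:residual}
(\mH-\rho\mI)\vw=\mW\vw.
\end{equation}
In this notation \eqref{eq:Zm-hat} reads
\begin{equation}\label{eq:dictionary}
\widehat Z_r=\vw^*\mW\vw,\qquad \rho\,\widehat m_r=\E\|\mW\vw\|^2.
\end{equation}

Weyl's inequality \cite[Section IV.4]{SS} states that, for every $k$, the $k$-th largest eigenvalues of the symmetric matrices $\mA$ and $\mA+\mW$ differ by at most $\|\mW\|$. We use it to prove a deterministic estimate.

\begin{proposition}\label{Prop:key}
Let $\vh=\mH\mW\vw$. If $\|\mW\|\leq\delta/3$, then
\begin{equation}\label{eq:key}
\Big|\la(\la-\rho)-\rho\,\vw^*\mW\vw-\|\mW\vw\|^2\Big|\leq\frac2\delta\,\|\mW\vw\|\,\|\vh\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\vu$ be a unit eigenvector of $\mH$ for $\la$, with the sign chosen so that $\vu^*\vw=\cos\theta$ for some $\theta\in[0,\pi/2]$. By Weyl's inequality, the other $n-1$ eigenvalues of $\mH$ are at distance at least $2\delta/3$ from $\rho$. Expanding $\vw$ in an orthonormal eigenbasis of $\mH$ that contains $\vu$, we get from \eqref{eq:residual} that $\|\mW\vw\|\geq\frac23\delta\sin\theta$. In particular $\sin\theta\leq1/2$, and therefore
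\begin{equation}\label{eq:angle}
\tan\theta\leq\frac2{\sqrt3}\sin\theta\leq\frac2\delta\|\mW\vw\|.
\end{equation}

By \eqref{eq:residual} again, $\vh=\mH(\mH-\rho\mI)\vw$, so
\begin{equation}\label{eq:identity}
\vu^*\vh=\la(\la-\rho)\cos\theta.
\end{equation}
Substitute $\vu=\vw\cos\theta+\vz$, where $\|\vz\|=\sin\theta$, and divide by $\cos\theta$. This gives
\[
|\la(\la-\rho)-\vw^*\vh|\leq\|\vh\|\tan\theta.
\]
Since $\vw^*\vh=(\mH\vw)^*\mW\vw=\rho\,\vw^*\mW\vw+\|\mW\vw\|^2$, the result follows from \eqref{eq:angle}.
\end{proof}

\subsection{Moment bounds}

\begin{lemma}\label{L:moments}
For all deterministic unit vectors $\vx,\vy\in\RR^n$,
\begin{gather}
\E(\vx^*\mW\vy)^2\leq4\kappa,\qquad \E\|\mW\vy\|^2\leq\kappa n,\label{eq:m2}\\
\Var(\vx^*\mW^2\vy)\leq6\kappa^2n,\label{eq:var}\\
\E\|\mW^2\vy\|^2\leq7\kappa^2n^2,\qquad \E\|\mW\|^4\leq7\kappa^2n^3.\label{eq:m4}
\end{gather}
\end{lemma}

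\begin{proof}
If $\xi=\sum a_{i,j}X_{i,j}$ with $\sum a_{i,j}^2\leq1$, then independence and centering give
\begin{equation}\label{eq:linear}
\E\xi^2\leq\kappa,\qquad
\E\xi^4\leq\kappa^2\sum a_{i,j}^4+3\kappa^2\sum_{(i,j)\neq(k,l)}a_{i,j}^2a_{k,l}^2\leq3\kappa^2.
\end{equation}
Split $\vx$ and $\vy$ into blocks $\vx_1,\vy_1\in\RR^M$ and $\vx_2,\vy_2\in\RR^N$. Then $\vx^*\mW\vy=\vx_1^*\mC\vy_2+\vy_1^*\mC\vx_2$ is a sum of two such variables $\xi$. Also, $\E\mW^2$ is diagonal with blocks $N\mDel_S$ and $M\mDel_R$, so $\|\E\mW^2\|\leq\kappa n$. These two observations prove \eqref{eq:m2}.

Next,
\[
\vx^*\mW^2\vy=\sum_{i=1}^M[\mC\vx_2]_i[\mC\vy_2]_i+\sum_{j=1}^N[\mC^*\vx_1]_j[\mC^*\vy_1]_j.
\]
The terms of the first sum come from different rows of $\mC$, so they are independent. The terms of the second sum come from different columns, so they are independent too. By \eqref{eq:linear} and the Cauchy--Schwarz inequality, each term has second moment at most $3\kappa^2$. The two sums thus have variances at most $3\kappa^2M$ and $3\kappa^2N$, which gives \eqref{eq:var}.

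Finally, summing over the standard basis $\ve_1,\dots,\ve_n$ we get
\[
\E\|\mW^2\vy\|^2=\|(\E\mW^2)\vy\|^2+\sum_{k=1}^n\Var(\ve_k^*\mW^2\vy)\leq7\kappa^2n^2.
\]
The last bound follows from this one, because $\|\mW\|^4\leq\|\mW^2\|_F^2=\sum_{k=1}^n\|\mW^2\ve_k\|^2$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\Omega_N=\{\|\mW\|\leq\delta/3\}$. By \eqref{eq:m4} we have $\|\mW\|=O_P(N^{3/4})$, so $\Pr(\Omega_N)\to1$.

Applying the first bound in \eqref{eq:m2} to each row of $\mA$, we get
\begin{equation}\label{eq:AWw}
\E\|\mA\mW\vw\|^2\leq4\kappa\|\mA\|_F^2=8\kappa\sum_{s=1}^K\rho_s^2=O(N^2).
\end{equation}
Together with \eqref{eq:m4}, this shows that $\vh=\mA\mW\vw+\mW^2\vw$ has norm $O_P(N)$. Since $\|\mW\vw\|=O_P(\sqrt N)$ by \eqref{eq:m2}, the right hand side of \eqref{eq:key} is $O_P(\sqrt N)$. By \eqref{eq:var}, $\|\mW\vw\|^2=\vw^*\mW^2\vw$ differs from its mean by $O_P(\sqrt N)$. In view of \eqref{eq:dictionary}, Proposition \ref{Prop:key} therefore gives
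\begin{equation}\label{eq:quadratic}
\la(\la-\rho)=\rho\,(\widehat Z_r+\widehat m_r)+O_P(\sqrt N).
\end{equation}
By \eqref{eq:m2}, $\widehat Z_r=O_P(1)$ and $\widehat m_r=O(1)$. On $\Omega_N$, Weyl's inequality gives $\la\geq\rho-\delta/3\geq2\rho/3$, so \eqref{eq:quadratic} shows that $\la-\rho=O_P(1)$. Hence the left hand side of \eqref{eq:quadratic} equals $\rho(\la-\rho)+O_P(1)$, and division by $\rho$ proves \eqref{eq:rate}.

It remains to compare \eqref{eq:Zm} with \eqref{eq:Zm-hat}:
\begin{align*}
Z_r\topp N-\widehat Z_r&=\left(\frac{\rho}{\gamma_r\sqrt{MN}}-1\right)\widehat Z_r,\\
m_r\topp N-\widehat m_r&=\left(\frac{\sqrt c\,\rho^2}{\gamma_r^3MN}-\frac M\rho\right)\frac{\vv_r^*\mDel_R\vv_r}2
+\left(\frac1{\sqrt c\,\gamma_r}-\frac N\rho\right)\frac{\vf_r^*\mDel_S\vf_r}2.
\end{align*}
The three expressions in parentheses tend to $0$, because $M/N\to c$ and $\rho/\sqrt{MN}\to\gamma_r$. The factors that multiply them are $O_P(1)$. So \eqref{eq:rate} implies \eqref{eq:main}.
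\end{proof}

\begin{remark}\label{Rem:FK}
The bound on $\sin\theta$ that leads to \eqref{eq:angle} is the one-vector case of the Davis--Kahan theorem \cite{DK}. The use of $\vw^*\vh=\|\mH\vw\|^2-\rho\,\vw^*\mH\vw$ is a variant of the von Mises iteration in \cite{FK}, see also \cite{CS}. There the top eigenvalue is approximated by $\|\mH\vw\|^2/\vw^*\mH\vw$, after $\vw$ is split along the top eigenvector. The error is controlled by the fact that all other eigenvalues are of the size of the noise. That fact relies on a norm estimate for random matrices, and it is false when $K\geq2$.

Here we instead use \eqref{eq:identity} to bound the error by $\|\vh\|\tan\theta$. The vector $\vh$ is a quadratic polynomial in the entries of $\mC$, so a second moment computation bounds its length, for every $K$ and $r$. The norm $\|\mW\|$ is needed only to keep the eigenvalues apart, which is why the crude estimate $O_P(N^{3/4})$ is enough. That estimate would not suffice for the usual second order perturbation formula, whose remainder is bounded by a multiple of $\|\mW\|^3/\delta^2$.
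\end{remark}

\section{Asymptotic normality without fourth moments}\label{Sec:UI}

Proposition \ref{Prop:key} asks little of $\|\mW\|$, so a truncation extends \eqref{eq:main} to entries with heavier tails. We prove this and then apply it to a mean of rank one.

\subsection{Uniformly integrable squares}

\begin{proposition}\label{Prop:UI}
Expansion \eqref{eq:main} remains true if \eqref{eq:fourth} is replaced by
\[
\lim_{T\to\infty}\sup_{N,i,j}\E\big(X_{i,j}^2\,1_{\{|X_{i,j}|>T\}}\big)=0.
\]
\end{proposition}

\begin{proof}
The variances are still bounded by some constant $\kappa$. This is all that was used for \eqref{eq:m2}, for \eqref{eq:AWw}, and for the comparison of \eqref{eq:Zm} with \eqref{eq:Zm-hat}.

Fix $\eta\in(0,1)$. Write $\mW=\mW'+\mW''$, where $\mW'$ and $\mW''$ are built from the centered versions of $X_{i,j}1_{\{|X_{i,j}|\leq T\}}$ and $X_{i,j}1_{\{|X_{i,j}|>T\}}$. Choose $T$, independent of $N$, so that the entries of $\mW''$ have variances at most $\eta^2$. Then $\E\|\mW''\|\leq\E\|\mW''\|_F\leq\eta n$. By \eqref{eq:m2} and the Cauchy--Schwarz inequality,
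\[
\E\Big|\|\mW\vw\|^2-\|\mW'\vw\|^2\Big|=\E\big|(\mW''\vw)^*(2\mW\vw-\mW''\vw)\big|\leq(2\sqrt\kappa+1)\eta n.
\]
The entries of $\mW'$ are bounded, so Lemma \ref{L:moments} gives $\E\|\mW'\|=O(n^{3/4})$ and $\Var(\|\mW'\vw\|^2)=O(n)$, with constants that depend on $T$. Letting $N\to\infty$ and then $\eta\to0$, we obtain
\[
\|\mW\|=o_P(N),\qquad \|\mW\vw\|^2-\E\|\mW\vw\|^2=o_P(N).
\]
Hence $\Pr(\Omega_N)\to1$ and $\|\vh\|\leq\|\mA\mW\vw\|+\|\mW\|\,\|\mW\vw\|=o_P(N^{3/2})$. Proposition \ref{Prop:key} now yields
\[
\la(\la-\rho)=\rho\,(\widehat Z_r+\widehat m_r)+o_P(N).
\]
By Weyl's inequality $\la/\rho\to1$ in probability. Thus $\la-\rho=\widehat Z_r+\widehat m_r+o_P(1)$, and \eqref{eq:main} follows as before.
\end{proof}

\subsection{Rank 1 perturbation}

The normal limit implied by \eqref{eq:S94} therefore needs only two moments.

\begin{proposition}
Suppose that the entries of $\mD$ are i.i.d., with a fixed law of mean $\mu>0$ and finite variance $\sigma^2$, and that $M/N\to c\in(0,\infty)$. Then $\la_1-\mu\sqrt{MN}$ converges in distribution to the normal law with mean $\frac{\sigma^2}{2\mu}(\sqrt c+1/\sqrt c)$ and variance $\sigma^2$.
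\end{proposition}

\begin{proof}
Proposition \ref{Prop:UI} applies with $K=1$, $\rho_1=\mu\sqrt{MN}$, $\gamma_1=\mu$, $\vf_1=\one_M/\sqrt M$ and $\vv_1=\one_N/\sqrt N$. By \eqref{eq:Zm}, the shift $m_1\topp N$ equals the stated mean, and $Z_1\topp N=(MN)^{-1/2}\sum_{i,j}X_{i,j}$. The classical central limit theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} W.~Bryc and J.~W.~Silverstein, \emph{Singular values of large non-central random matrices}, arXiv:1802.02960 (2018).

\bibitem{CCH} A.~Chakrabarty, S.~Chakraborty and R.~S.~Hazra, \emph{Eigenvalues outside the bulk of inhomogeneous Erd\H{o}s--R\'enyi random graphs}, arXiv:1911.08244 (2019).

\bibitem{CS} H.~Cheng and M.~Song, \emph{Asymptotic normality of the largest eigenvalue for noncentral sample covariance matrices}, arXiv:2410.17085 (2024).

\bibitem{DK} C.~Davis and W.~M.~Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

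\bibitem{FFHL} J.~Fan, Y.~Fan, X.~Han and J.~Lv, \emph{Asymptotic theory of eigenvectors for random matrices with diverging spikes}, arXiv:1902.06846 (2019).

\bibitem{FK} Z.~F\"uredi and J.~Koml\'os, \emph{The eigenvalues of random symmetric matrices}, Combinatorica \textbf{1} (1981), 233--241.

\bibitem{Lat} R.~Lata\l a, \emph{Some estimates of norms of random matrices}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1273--1282.

\bibitem{S94} J.~W.~Silverstein, \emph{The spectral radii and norms of large dimensional non-central random matrices}, Comm. Statist. Stochastic Models \textbf{10} (1994), 525--532.

\bibitem{SS} G.~W.~Stewart and J.-G.~Sun, \emph{Matrix Perturbation Theory}, Academic Press, Boston, 1990.

\bibitem{Tang} M.~Tang, \emph{The eigenvalues of stochastic blockmodel graphs}, arXiv:1803.11551 (2018).

\end{thebibliography}

\end{document}
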